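# The Security Threshold of Bitcoin Mining under Difficulty Adjustment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much computing power is needed to attack a Proof-of-Work blockchain whose hashrate moves and whose difficulty adjusts. Sharp thresholds were previously known for a fixed hashrate and a fixed difficulty. For Bitcoin's retargeting rule, with network delays, manipulated timestamps and long epochs, we show that security against all attacks is decided by a deterministic control problem in which the attacker steers the difficulty. With a constant hashrate and a delay of $\Delta<1$ block intervals, the critical share of the attacker is $(1-\Delta)/(2-\Delta)$. For $\Delta\ge1$ it is zero. We then treat the exponentially growing hashrate predicted by the mean field game theory of mining. We also find the exact threshold for a rule that adjusts at every block.

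## 1 Introduction

A Proof-of-Work (PoW) blockchain promises that rewriting its ledger takes about as much computing power as all the honest miners own together. Economic models use this "51% rule" to turn a prediction about the hashrate into a prediction about security. Bertucci, Bertucci, Lasry and Lions [2] do so with a mean field game. They find that the equilibrium hashrate ends up growing at the rate of technological progress, and they infer that security is constant in the long run. Their model takes the 51% rule as given and lets the difficulty adjust instantly.

The exact form of this rule has been proved when nothing moves. Suppose that honest miners find $y$ blocks per unit of time, the attacker finds $\alpha y$, and messages take at most $\Delta$ to arrive. Then the protocol is secure if $\alpha(1+\Delta y)<1$, and insecure if the inequality is reversed [5, 12]. In the real protocol $y$ is not a parameter. It depends on the difficulty, which is computed from the chain, which the attacker influences. Delays create forks, forked blocks are not counted, the difficulty falls, and forks become more frequent. The attacker can also forge timestamps, or raise the difficulty on a private branch and gamble on a few very heavy blocks.

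Our goal is to find the threshold once all these effects are present. We make two contributions.

First, we characterize the security region along any hashrate path with a bounded growth rate and bounded falls (Theorems 3.1 and 3.2). Let $m$ be the number of blocks between two adjustments. In each epoch the attacker can choose the speed of the chain between two explicit bounds, and this defines a deterministic control problem for the difficulty. If no control brings $\alpha(1+\Delta y)$ above $1$, with any small margin on $\alpha$ and $\Delta$, the protocol resists every attack for a time exponential in $m$. If some control does, an explicit attack succeeds.

Second, we solve this problem in the cases of economic interest. Measure time in target block intervals, and let $g$ be the growth rate of the hashrate per $m$ intervals. The critical ratio of attacking to honest hashrate is as follows.

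| Adjustment rule | Hashrate | Critical ratio, when positive |
|---|---|---|
| Bitcoin | constant | $1-\Delta$ |
| Bitcoin | growth rate $g$, with $0<g\le\min(\Delta,1)/2$ | $(e^{-g\Delta}-\rho)/(1-\rho)$, where $\rho e^{g\rho}=1$ |
| At every block | any path with growth rate at most $g$ | $1-\Delta(1+g)$ |

When growth is fast compared with the delay, the attacker does strictly better by speeding up the network before slowing it down.

This paper builds on two lines of work. The first is the sharp analysis at fixed difficulty by Dembo et al. [5] and Gaži, Kiayias and Russell [12]. Blake et al. [3] repair a step of [5] and allow several types of blocks with fixed weights. We borrow the fully delayed growth rate from [18]. We also borrow the idea of an honest block that wins every race with the attacker, from [5] and its precursor [16], and the use of a quiet interval around that block, from [3].

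The second line studies variable difficulty. Bahack [1] discovered the difficulty raising attack. Garay, Kiayias and Leonardos [8, 9] gave the first security proofs, and we use their insight that capping the adjustments defeats this attack. Further results are due to Chan et al. [4] and Garay et al. [10]. Garay and Shen [11] treat the rules of Bitcoin Cash. These papers give sufficient conditions for security which, to our knowledge, are not matched by attacks.

That discarded blocks lower the difficulty is familiar from selfish mining [6, 13]. On the economic side, [17] models entry into mining, [15] the response of miners to the difficulty, and [7] the cost of a majority attack.

Section 2 presents the model. Section 3 characterizes the security region and applies the result to the equilibrium of [2]. Section 4 treats adjustment at every block. Section 5 comments on the modeling, and Section 6 concludes.

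## 2 The model

The unit of time is the target block interval. Each block $B$ has a parent, a height, a timestamp $\mathrm{ts}(B)$ and a difficulty $d(B)$. A hashrate $v$ spent on a candidate block of difficulty $d$ produces it at rate $v/d$. The genesis block counts as honest, has difficulty $D_0$, and has height, timestamp and mining time $0$. The *work* $\mathrm{wk}(B)$ is the total difficulty of the chain ending at $B$, genesis excluded.

The blocks of heights $im+1,\dots,(i+1)m$ in a chain form its epoch $i$, and they share a difficulty $D_i$. If $s_i$ is the timestamp at height $im$, then

$$
D_{i+1}=\frac{D_i}{\langle (s_{i+1}-s_i)/m\rangle},\qquad \langle x\rangle=\min\{\tau,\max\{1/\tau,x\}\},\tag{1}
$$

where $\tau>1$. It follows that, whenever $B'$ is one of the $m$ nearest ancestors of $B$,

$$
d(B')/\tau\le d(B)\le\tau\,d(B').\tag{2}
$$

A timestamp must be at least the median of the $q$ preceding ones, where $q$ is odd and missing values count as $0$. This median is then nondecreasing along a chain. A chain is *acceptable* at time $t$ if none of its timestamps exceeds $t+\sigma$. Bitcoin uses $m=2016$, $\tau=4$, $q=11$ and $\sigma=12$.

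There is a continuum of honest miners, with total hashrate $h(t)>0$. For some constant $G\ge1$, which may be large, we assume that

$$
|\log h(t)-\log h(s)|\le G(t-s)/m,\qquad h(s)\le G\,h(t)\qquad(s\le t).\tag{3}
$$

We write $H(s,t]=\int_s^th$. The *load* of a block of difficulty $d$ mined at time $t$ is $h(t)/d$. The initial load $y_0=h(0)/D_0$ is fixed.

Each honest miner *holds* an acceptable chain of greatest work among those it has received, and tries to extend it. It stamps a block found at time $t$ with the larger of $t$ and the median, hence with a value in $[t,t+\sigma]$. An honest block and its ancestors reach every miner within time $\Delta>0$. Let $W(t)$ be the greatest work of an honest block mined by time $t$, with $W=0$ at negative times. Then

$$
\text{every chain held at time }t\text{ has work at least }W(t-\Delta).\tag{4}
$$

The attacker has hashrate at most $\alpha h(t)$, where $0<\alpha<1$, so its share of the total is at most $\alpha/(1+\alpha)$. It sees everything at once. It mines on any blocks with any valid timestamps, releases its blocks when and to whom it likes, chooses the delays, and breaks ties. It may also choose $h$ as the execution unfolds, within a prescribed set $\mathcal H$ of paths that satisfy (3). This covers random hashrates and hashrates that react to the difficulty.

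Strategies are defined on all histories and produce finitely many blocks in finite time. All choices, including the chains held, are predictable.

An execution is **$k$-secure on $[0,L]$** if, for every integer $t\in[0,L-k]$, some honest block mined during $[t,t+k]$ belongs to every chain held at every time in $[t+k,L]$. This gives both consistency and liveness. By time $t+k$, the history before $t$ is common and final, and it is followed by an honest block.

## 3 Analysis of the security region and the difficulty dynamics

### 3.1 Characterization of the security region

Suppose that the load is $y$. If the attacker cooperates and delays nothing, the chain gains $(1+\alpha)y$ blocks per unit of time. If it publishes nothing and delays everything, each new height takes a mean time $1/y+\Delta$, and the rate is

$$
\phi_\Delta(y)=\frac{y}{1+\Delta y}.
$$

Given a path $h$, consider times $0=s_0<\dots<s_n\le s_{n+1}$. Define $D_1,\dots,D_n$ by (1), and put $y_i(t)=h(t)/D_i$. We call these times an **$(\alpha,\Delta)$-schedule** if

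$$
\int_{s_i}^{s_{i+1}}\phi_\Delta(y_i)\le m\quad(i\le n),\qquad(1+\alpha)\int_{s_i}^{s_{i+1}}y_i\ge m\quad(i<n).\tag{5}
$$

The last epoch may be unfinished. The *final load* of the schedule is $y_n(s_{n+1})$. We call $h$ **$(\alpha,\Delta)$-safe on $[0,L]$** if the final load $y$ of every schedule with $s_{n+1}\le L$ satisfies $\alpha(1+\Delta y)\le1$.

By (1) and (5), $D_{i+1}\le\max\{D_i,\,2\sup_{[0,s_{i+1}]}h\}$. With (3), every schedule therefore satisfies

$$
y_n(s_{n+1})\ge\min\{y_0,1/2\}/G.\tag{6}
$$

Our main result consists of the next two theorems.

**Theorem 3.1.** *Let $\alpha<\alpha'<1$ and $\Delta<\Delta'$. There are constants $c,C>0$, depending only on these numbers and on $\tau,\sigma,q,G,y_0$, with the following property. Let $L\ge m$, and suppose that every path in $\mathcal H$ is $(\alpha',\Delta')$-safe on $[0,L+\sigma]$. Then, for every attacker and every $k\ge1$,*

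$$
\mathbb P\big(\text{the execution is not }k\text{-secure on }[0,L]\big)\le CL^2e^{-c\min(k,m)}.
$$

**Theorem 3.2.** *Let $h(t)=\bar h(t/m)$ for a fixed profile $\bar h$. Suppose that $h$ is not $(\alpha,\Delta)$-safe on $[0,Tm]$, a condition that does not depend on $m$. Then there are $\varepsilon>0$ and an attacker such that, with probability tending to $1$ as $m\to\infty$, the execution is not $k$-secure on $[0,(T+1)m]$ for any $k\le\varepsilon m$.*

**Remark 1.** Fix a profile and consider the set of pairs $(\alpha,\Delta)$ that are safe on $[0,\infty)$. Lowering $\alpha$ or $\Delta$ preserves safety. Theorem 3.1 gives security in the interior of this set, and Theorem 3.2 gives an attack outside it. Only its boundary, a monotone curve, is left undecided.

The difficulty of the proof is a circularity. Miners agree only if the load is under control, and the load is under control only if they agree. We break the circle by imposing bounds on the load, and then showing that these bounds never bind.

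### 3.2 Mining at bounded load

Fix $0<\underline y\le y_0\le\bar y$ with $\alpha(1+\Delta\bar y)<1$. In the *truncated execution*, an honest miner whose chain prescribes a load outside $[\underline y,\bar y]$ mines at the nearest load inside this interval. The resulting block is treated as valid. Let $\zeta$ be the first time such a block is found, and let $L_*=\min(L,\zeta)$. Chains held up to time $L_*$ obey the protocol.

This subsection concerns the truncated execution. We take $\eta>0$ small, put $\ell=\eta m$, and take $m$ large in terms of $\eta$. Constants in $O(\cdot)$ do not depend on $\eta$, $m$, $L$ or the attacker.

**Lemma 3.3.** *Select predictably a family of candidate blocks of difficulty at most $\kappa$. Let $N(s,t]$ be the total difficulty of those found during $(s,t]$, and $\tilde N(s,t]$ the number of hashes spent on the family. Let $s$ be a stopping time and $x>0$. Conditionally on the past at time $s$, each of the inequalities*

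$$
(1-\eta)\tilde N(s,t]-\kappa x/\eta\ \le\ N(s,t]\ \le\ (1+\eta)\tilde N(s,t]+\kappa x/\eta\tag{7}
$$

*holds for all $t\ge s$ with probability at least $1-e^{-x}$.*

*Proof.* For $u\in[0,1]$ we have $e^{\eta u}-1\le\eta(1+\eta)u$ and $1-e^{-\eta u}\ge\eta(1-\eta)u$. A jump of size $d$ occurs at rate $1/d$ per hash. Hence $\exp\{\eta(N-(1+\eta)\tilde N)/\kappa\}$ and $\exp\{\eta((1-\eta)\tilde N-N)/\kappa\}$ are supermartingales, and the maximal inequality applies. ∎

Call the first honest block after genesis a *pacer*. Inductively, the next pacer is the first honest block mined more than $\Delta$ after the previous one. Let $X(s,t]$ be the total difficulty of the pacers mined during $(s,t]$. By (4),

$$
W(t)\ge W(s)+X(s+\Delta,t]\qquad(s\le t).\tag{8}
$$

Every honest hash is spent on a candidate pacer, except during the time $\Delta$ that follows a pacer. Suppose that the honest blocks mined during $(s,t]$ have load at most $Y$. A pacer of difficulty $d$ then wastes at most $e^{G\Delta/m}\Delta Yd$ hashes, so

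$$
H(s,t]\le\tilde X(s,t]+e^{G\Delta/m}\Delta\big(h(s)+YX(s,t]\big).
$$

Suppose also that $\kappa$ bounds the difficulties used by honest miners during $(s,t]$. For large $m$, the lower bound in (7) then gives

$$
X(s,t]\ge\frac{(1-\eta)H(s,t]}{1+\Delta Y}-\frac{\kappa x}{\eta}-\Delta h(s).\tag{9}
$$

Let $J$ be the least integer with $2^J\ge Le^{m+GL/m}$, so that $J=O(L)$. The **typical event** has two requirements.

- The attacker finds no block of difficulty above $2^Jh(0)$ by time $L$.
- The bounds (7) hold with $x=\eta^3m$, for every integer $s\le L$ and every $\kappa=2^jh(0)$ with $0\le j\le J$. They hold for three families: the pacers, the attacker's blocks, and all blocks, each restricted to difficulty at most $\kappa$.

The first requirement fails with probability at most $e^{-m}$, so the typical event fails with probability $O(L^2e^{-\eta^3m})$.

By (3), the honest difficulties up to time $t$ are $O(h(t))$. Rounding $s$ to an integer and $\kappa$ to the dyadic scale, we obtain two estimates on the typical event. First, if $s+\Delta\le t\le L$ and the honest blocks mined during $(s,t]$ have load at most $Y$, then

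$$
W(t-\Delta)-W(s)\ge\frac{(1-\eta)H(s,t]}{1+\Delta Y}-O(\eta^2mh(t)).\tag{10}
$$

We may always take $Y=\bar y$. Second, let $d>0$ and $s\le t\le L$. The attacker's blocks of difficulty at most $d$ mined during $(s,t]$ have total difficulty at most

$$
(1+\eta)\,\alpha\,H(s,t]+O\big(\eta^2m\,(d+h(t))\big).\tag{11}
$$

The same bound holds for all blocks, with $1+\alpha$ in place of $\alpha$.

Call a block *regular* if its load lies in $[1/\Lambda,\Lambda]$, where $\Lambda=\tau e^G\max(\bar y,1/\underline y)$. Honest blocks are regular. The next lemma rules out difficulty raising attacks.

**Lemma 3.4.** *On the typical event, every chain held at a time $t\le L_*$ consists of regular blocks, and its last honest block was mined at time $t-\ell$ or later.*

*Proof.* Let $B_0$ be the last honest block, mined at time $s$. Let $B_1,\dots,B_n$ be the blocks that follow it, $\Sigma$ their total difficulty, and $d^*$ their largest difficulty.

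If $d^*$ is attained among $B_1,\dots,B_m$, then $d^*\le\tau d(B_0)=O(h(t))$ by (2). Otherwise it is attained at a block preceded by $m$ blocks of the attacker, each of difficulty at least $d^*/\tau$, so $md^*\le\tau\Sigma$. In both cases, (11) with $d=d^*$ yields

$$
\Sigma\le(1+O(\eta))\,\alpha H(s,t]+O(\eta^2mh(t)).\tag{12}
$$

Suppose that $t-s>\ell$. By (4), $W(t-\Delta)\le W(s)+\Sigma$. Then (10) and (12) give

$$
\Big(\frac1{1+\Delta\bar y}-\alpha-O(\eta)\Big)H(s,t]\le O(\eta^2mh(t)).
$$

Since $H(s,t]\ge e^{-G}\eta mh(t)$, this is impossible for small $\eta$. Thus $t-s\le\ell$, and (12) gives $\Sigma=O(\eta mh(t))$.

If $n\ge m$, the lower bound in (2) gives $\Sigma\ge md(B_0)/\tau\ge me^{-G}h(t)/(\tau\bar y)$, again a contradiction. So $n<m$, and $B_1,\dots,B_n$ are regular by (2) and (3). The chain preceding $B_0$, if any, was held at time $s$, so it is regular by induction. ∎

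**Lemma 3.5.** *Let $t_0\le L$ be a nonnegative integer, and let $k\le m$. Outside an event of probability $Ce^{-ck}$, the following holds on the typical event. Some $q$ honest blocks mined during $[t_0,t_0+k]$ are consecutive blocks of every chain held at a time in $[t_0+k,L_*]$.*

We call these blocks an *anchor*. The constants in this lemma and its proof may depend on $\eta$.

*Proof.* We work on $[t_1,t_2]=[(t_0-m)^+,\,t_0+2m]$ and use $h(t_1)$ as the unit of difficulty. On this interval, $h$ and the difficulties of regular blocks lie in $[1/\Gamma,\Gamma]$ for a constant $\Gamma$. Let $A(s,t]$ be the total difficulty of the attacker's regular blocks mined during $(s,t]$, and put

$$
S(t)=X(t_1,t]-A(t_1,t].
$$

Over a time $u$, the process $S$ rises by at most $\Gamma(1+u/\Delta)$. By (7) and (9), there are $c_0,C_0>0$ such that, from any stopping time $s\in[t_1,t_2]$,

$$
S(t)-S(s)\ge c_0(t-s)-C_0(1+x)\quad\text{for all }t\in[s,t_2],\tag{13}
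$$

with conditional probability at least $1-2e^{-x}$.

Put $b=C_0(1+\log4)$. Choose an integer $n$ with $n/\Gamma>b+2\Gamma$, and let $R=(4n+2q+1)\Delta$. A *record* is a time $s$ with $S(s)=\max_{[t_1,s]}S$. A *trial* starts at a record $s$. It cuts $(s,s']$, where $s'=s+R$, into slots of length $\Delta$, and it *succeeds* if both of the following hold.

- (a) Each even slot contains exactly one honest block, the odd slots contain none, and the attacker mines no regular block during $(s,s']$.
- (b) $S\ge S(s')-b$ on $[s',t_2]$.

*Step 1: some trial succeeds early.* Honest blocks arrive with intensity in $[\underline y,\bar y]$, and the attacker's regular blocks with intensity at most $\Lambda$. So (a) has conditional probability at least some constant $p>0$. Given (a), property (b) has probability at least $1/2$ by (13).

Start the first trial at the first record after $t_0$. Suppose that there is no record in $[t_0,t_0+u]$, where $u\le m$. Then $S(t_0+u)\le S(j)+\Gamma(1+1/\Delta)$ for some integer $j\in[t_1,t_0]$. Summing (13) over $j$ bounds the probability of this event by $Ce^{-cu}$.

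A failure is detected at a stopping time $f$. This is $s'$ if (a) fails, and otherwise the first time at which (b) is violated. Start the next trial at the first record $s^+\ge f$, and put $\xi=\min(s^+,t_0+m)-s$.

Suppose that the trial fails and that (13) holds from $s$. Since $S(f)\le S(s')\le S(s)+\Gamma(1+R/\Delta)$, we get $f-s\le C(1+x)$. Since $s$ is a record, $\max_{[t_1,f]}S\le S(s)+C(1+x)$. Applying (13) again gives $\xi\le C(1+x)$, with a larger $C$.

Thus $\xi$ has an exponential tail on the event of failure, and failure has probability at most $1-p/2$. For small $c$ it follows that

$$
\mathbb E\big[e^{c\xi}\,\mathbf 1_{\text{failure}}\mid\text{past at time }s\big]\le1.
$$

Condition successively at the starting times up to $t_0+k-R$, and use Markov's inequality. The probability that no trial started by that time succeeds is at most $Ce^{-ck}$.

*Step 2: a successful trial gives an anchor.* The $2n+q$ honest blocks of the trial are pacers. Let $B$ be one of the middle $q$, mined at time $\theta$. Suppose that a chain held at a time $t\in[\theta+\Delta,L_*]$ omits $B$.

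If the last honest block of this chain was mined after $\theta$, it was mined after $\theta+\Delta$, on a held chain that also omits $B$. Repeating this replacement, we may assume that the last honest block was mined at a time $u<\theta$. By Lemma 3.4, the chain is regular and $t-u\le\ell$, so $u,t\in[t_1,t_2]$. By (4),

$$
W(t-\Delta)\le W(u)+A(u,t].\tag{14}
$$

If $s<u$ and $t\le s'$, then $A(u,t]=0$ and $u\le\theta-\Delta$. But $W(t-\Delta)\ge\mathrm{wk}(B)>W(\theta-\Delta)\ge W(u)$, which contradicts (14).

In the remaining cases, (8) and (14) give $X(u+\Delta,t-\Delta]\le A(u,t]$, and hence $S(t)-S(u)\le2\Gamma$. Now $S$ is nondecreasing on $[s,s']$, and it gains at least $n/\Gamma$ on each of $(s,\theta]$ and $(\theta,s']$.

- If $u\le s$, then $S(u)\le S(s)$ and $S(t)\ge S(\theta)-b$.
- If $u>s$ and $t>s'$, then $S(u)\le S(\theta)$ and $S(t)\ge S(s')-b$.

Either way $S(t)-S(u)\ge n/\Gamma-b>2\Gamma$, a contradiction.

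So every chain held during $[s',L_*]$ contains the middle $q$ blocks. They are consecutive in it, because the chain is regular and no other regular block was mined between them. ∎

### 3.3 The difficulty dynamics

*Proof of Theorem 3.1.* Put

$$
\bar y'=\frac{1/\alpha'-1}{\Delta'},\qquad\bar y=\frac{1/\alpha'-1}{\Delta},\qquad\underline y=\frac{\min\{y_0,1/2\}}{2G}.
$$

Then $\alpha(1+\Delta\bar y)=\alpha/\alpha'<1$. Safety of the trivial schedule gives $y_0\le\bar y'<\bar y$. Small values of $m$ are absorbed into $C$.

Consider the truncated execution. We work on the typical event, and assume the conclusion of Lemma 3.5 for all $t_0$ and for the two lengths $\min(k,m)$ and $\ell-1$. In particular, every interval of length $\ell$ in $[0,L_*]$ contains an anchor. Once $\eta$ is fixed, the excluded event has probability at most $CL^2e^{-c\min(k,m)}$.

We show that every chain held at a time $t\le L_*$ prescribes a load in $[\underline y,\bar y]$. This implies that $\zeta>L$ and that truncation is never applied on $[0,L]$. The true and truncated executions can be coupled to coincide until truncation is applied, so the theorem will follow from Lemma 3.5.

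Let $\mathcal C$ be such a chain, with height in $[nm,(n+1)m)$. For $i\le n$, let $\mu_i$ and $s_i$ be the mining time and the timestamp of its block of height $im$. Put $\mu_{n+1}=t$, $s_{n+1}=\max(t,s_n)\le t+\sigma$, and $y_i=h/D_i$. We prove that $(s_i)$ is an $(\alpha',\Delta')$-schedule.

*Step 1: timestamps are accurate.* Consider a block of $\mathcal C$ mined at time $\mu$. If it is the attacker's, let $t'$ be the mining time of the next honest block of $\mathcal C$, or $t'=t$ if there is none. The part of $\mathcal C$ mined before $t'$ was held at time $t'$, so Lemma 3.4 applies to it. Therefore, whoever mined our block:

- some honest block at or before it in $\mathcal C$ was mined at time $\mu-\ell$ or later;
- its timestamp is at most $\mu+\ell+\sigma$.

If $\mu\ge2\ell$, the block is preceded by an anchor mined during $[\mu-2\ell,\mu-\ell]$. From there on the median is at least $\mu-2\ell$. Timestamps are also nonnegative. So every timestamp in $\mathcal C$ is within $2\ell$ of the mining time, and $|s_i-\mu_i|\le2\ell$ for all $i\le n+1$.

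*Step 2: epochs are not too short.* Let $i<n$. The last block of epoch $i$ is regular, so $y_i=O(1)$ up to time $\mu_{i+1}+2\ell$ by (3). The $m$ blocks of the epoch were mined during $(\mu_i,\mu_{i+1}]$. Apply (11) to all blocks with $d=D_i$, divide by $D_i$, and use Step 1. This gives

$$
(1+\alpha)\int_{s_i}^{s_{i+1}}y_i\ge(1-O(\eta))\,m.\tag{15}
$$

In particular $s_i<s_{i+1}$.

*Step 3: epochs are not too long.* Let $i\le n$. Let $w_i$ be the work of $\mathcal C$ at height $im$, and let $I=[\mu_i+2\ell,\mu_{i+1}-2\ell]$. Suppose that $I$ has length at least $\ell$.

An anchor mined during $[\mu_i+\ell,\mu_i+2\ell]$ lies in $\mathcal C$, above height $im$. Hence $W\ge w_i$ on $I$, and every honest block mined during $I$ descends from the block of $\mathcal C$ at height $im$.

By Step 1, or by Lemma 3.4 if $i=n$, the chain $\mathcal C$ has an honest block of height at most $(i+1)m$ mined at time $\mu_{i+1}-\ell$ or later. By (4), $W\le w_i+mD_i$ on $I$. So every honest block mined during $I$ belongs to epoch $i$ and has difficulty exactly $D_i$.

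Cut $I$ into intervals $[u,v]$ of lengths between $\ell$ and $2\ell$. On each of them, apply (10) with $Y=\min\{\bar y,\max_{[u,v]}y_i\}$. Since $h$ varies by a factor $1+O(\eta)$ on $[u,v]$, we get

$$
W(v)-W(u)\ge(1-O(\eta))\,D_i\int_u^v\phi_\Delta(y_i).
$$

The left sides sum to at most $mD_i$. Since $\phi_\Delta\le1/\Delta$, moving the endpoints by $O(\ell)$ changes the integral by $O(\eta m)$. Therefore

$$
\int_{s_i}^{s_{i+1}}\phi_\Delta(y_i)\le(1+O(\eta))\,m.\tag{16}
$$

If $I$ is empty or shorter than $\ell$, then (16) follows directly from $\phi_\Delta\le1/\Delta$.

*Step 4: conclusion.* The block of height $im$ is regular. By (1) and (3), we have $y_i\ge y_*:=e^{-G}/(G\tau\Lambda)$ on $[s_i,s_{i+1}]$. On $[y_*,\infty)$,

$$
\phi_{\Delta'}\le\frac{1+\Delta y_*}{1+\Delta'y_*}\,\phi_\Delta,
$$

and the factor is less than $1$ and independent of $\eta$. For small $\eta$, (15) and (16) therefore imply (5) for the pair $(\alpha',\Delta')$.

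Safety and (6) now give $2\underline y\le y_n(s_{n+1})\le\bar y'$. Since $0\le s_{n+1}-t\le\sigma$, we obtain $\underline y\le y_n(t)\le\bar y$ for large $m$, as required. ∎

*Proof of Theorem 3.2.* We measure time in units of $m$, so that the right sides in (5) become $1$. Take a schedule with $\alpha(1+\Delta y_n(s_{n+1}))>1$. By continuity there is an interval $[u,u+\varepsilon]\subset(s_n,T+1)$ on which $\alpha y_n>\phi_\Delta(y_n)$, and for which

$$
\int_{s_n}^u\phi_\Delta(y_n)+\alpha\int_u^{u+\varepsilon}y_n<1.
$$

To find it, take $u$ slightly below $s_{n+1}$, or slightly above $s_n$ if these two times coincide.

The attacker uses two modes.

- In the *slow mode* it publishes nothing. It delivers each honest block to everyone with the full delay, and breaks ties in favor of the earlier block.
- In the *fast mode* it delivers everything at once and mines like an honest miner.

In both modes the honest hashrate is spent on a common chain. By the law of large numbers, the height of this chain divided by $m$ grows at rate $\phi_\Delta(y)$ in the slow mode, and at rate $(1+\alpha)y$ in the fast mode.

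For each $i<n$, (5) and the intermediate value theorem give $u_i\in[s_i,s_{i+1}]$ with

$$
\int_{s_i}^{u_i}\phi_\Delta(y_i)+(1+\alpha)\int_{u_i}^{s_{i+1}}y_i=1.
$$

In epoch $i$ the attacker is slow until $u_i$ and fast afterwards. By induction on $i$, the epoch boundaries and the difficulties converge in probability to those of the schedule.

In epoch $n$ the attacker stays slow. At the last integer time before $u$ in the original units, it starts a private chain from the common tip. With probability tending to $1$, both chains are still in epoch $n$ at time $u+\varepsilon$, and the private one is longer. The attacker then releases it. All the honest blocks mined since the fork are discarded. ∎

### 3.4 Analysis of the stationary state

We now take $\tau=4$, $y_0\in[1/2,1]$ and $0\le g\le1/2$. Let $\alpha^*$ be the supremum of the $\alpha$ for which all the paths considered are $(\alpha,\Delta)$-safe on $[0,\infty)$, with $\alpha^*=0$ if there is no such $\alpha$. By Theorems 3.1 and 3.2, $\alpha^*$ is the exact security threshold wherever it is right-continuous in $\Delta$.

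Let $\rho\in(1/2,1]$ solve $\rho e^{g\rho}=1$, and put

$$
\alpha_0=\frac{e^{-g\Delta}-\rho}{1-\rho}\quad(g>0),\qquad\alpha_0=1-\Delta\quad(g=0).
$$

**Proposition 3.6.** *Let $h(t)=h(0)e^{gt/m}$.*

1. *We have $\alpha^*\le\max(\alpha_0,0)$.*
2. *Equality holds if $g\le\Delta/2$, and in particular for a constant hashrate.*
3. *The inequality is strict if $e^{g\Delta}(1+g\rho)<e^{g\rho}$. For fixed $g>0$, this is the case for all small $\Delta$.*

*Proof.* Measure time in units of $m$. An epoch that starts at load $z$ and lasts $x$ leads to the starting load $ze^{gx}\langle x\rangle$, which is nondecreasing in $x$. Its greatest length $x(z)$ solves $\int_0^x\phi_\Delta(ze^{gt})\,dt=1$. Its greatest load $E(z)=ze^{gx(z)}$ satisfies

$$
1+\Delta E(z)=e^{g\Delta}(1+\Delta z).\tag{17}
$$

The function $x(z)$ decreases from $\infty$ to $\Delta$. If $\Delta<\rho$, define $z_*$ by $x(z_*)=\rho$. Then $E(z_*)=z_*/\rho$, and (17) gives $1+\Delta E(z_*)=1/\alpha_0$. For $g=0$ the same identity follows from $x(z)=1/z+\Delta$. Moreover $z_*\ge1$, since $1\le z_*\rho e^{g\rho}$. If $\Delta\ge\rho$, then $\alpha_0\le0$, and we put $z_*=\infty$.

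(1) The map $\Phi(z)=E(z)\langle x(z)\rangle$ is continuous, and $\Phi(z)>z$ for $z<z_*$. So its iterates from $y_0$ either reach $[z_*,\infty)$ or increase to $z_*$. These iterates are starting loads of schedules, which proves the bound.

(2) We may assume that $\Delta<\rho$. As in (6), all starting loads are at least $1/2$, because $h$ is nondecreasing. On $[1/2,z_*]$ we have $\Phi\le\Psi$, where $\Psi(z)=E(z)x(z)$ and $\Psi(z_*)=z_*$. It suffices to show that $\Psi$ is nondecreasing there, since starting loads then never exceed $z_*$.

For $g=0$, $\Psi(z)=1+\Delta z$. For $g>0$, $\Psi=g^{-1}E\log(E/z)$. Write $E/z=e^{g\Delta}(1+u)$, so that $u=(1-e^{-g\Delta})/(\Delta z)\le2g$. Then

$$
g\Psi'(z)=e^{g\Delta}\big(g\Delta+\log(1+u)-u\big)\ge e^{g\Delta}(g\Delta-2g^2)\ge0.
$$

(3) The hypothesis implies $\Delta<\rho$. Near $z_*$ we have $\Phi=\Psi$, and

$$
g\Psi'(z_*)=e^{g\Delta}(1+g\rho)-e^{g\rho}<0.
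$$

So $\Phi(z)>z_*$ for $z$ slightly below $z_*$, and the iterates of $\Phi$ either exceed $z_*$ or hit it exactly. In the second case, shorten one epoch slightly and then apply $\Phi$ again. This is allowed for every $\alpha$, because $\phi_\Delta(y)<y$. Thus some schedule, independent of $\alpha$, has a starting load $z>z_*$. It follows that $\alpha^*\le1/(1+\Delta E(z))<\alpha_0$. ∎

In case (3), always delaying as much as possible is not optimal. A fast epoch raises the difficulty and makes the next epoch long. The hashrate at the end of this long epoch is well above its average, which is all that the following adjustment sees.

The next bound needs no knowledge of the path.

**Proposition 3.7.** *For the class of all paths that satisfy (3) and $\dot h\le gh/m$,*

$$
\alpha^*\ge\frac{e^{-g\Delta}-\Delta}{1+\Delta(e^{4g}-1)}.
$$

*Proof.* We may assume that $\Delta e^{g\Delta}<1$. In units of $m$, we have $\frac{d}{dt}\log(1+\Delta y)\le g\Delta\,\phi_\Delta(y)$ within an epoch. So an epoch starting at load $z$ has loads at most $E(z)$, where $E$ is defined by (17).

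Suppose that the epoch lasts $x$ and ends at load $y$, and let $x'=\min(x,4)$. During its last $x'$ units of time the load is at least $ye^{-4g}$. By (5), $x'y\le e^{4g}+\Delta y$. The next starting load is therefore at most $\max\{e^{4g}+\Delta E(z),\,E(z)/4\}$.

Let $\bar z\ge1$ solve $\bar z=e^{4g}+\Delta E(\bar z)$. Since $E(\bar z)\le e^{g\Delta}(1+g)\bar z\le4\bar z$, starting loads never exceed $\bar z$. Solving for $1/(1+\Delta E(\bar z))$ gives the stated bound. ∎

We can now return to the mining equilibrium. In the baseline model of [2], the hashrate is $e^{\delta t}K_t$, where $\delta$ is the rate of technological progress and

$$
\dot K=-\delta K+\lambda U(K).
$$

Here $U$ is the decreasing Lipschitz solution of the master equation, and $K_t$ converges monotonically to a stationary state $K_*>0$. If $K_0>0$, then $K_t$ stays in a compact subset of $(0,\infty)$. So (3) holds, and Theorems 3.1 and 3.2 apply along the whole equilibrium path.

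At the stationary state, $g$ equals $\delta$ times the calendar length of $m$ block intervals. The real hashrate needed for an attack is then $\alpha^*K_*$, rather than $K_*$. By Propositions 3.6 and 3.7, **it is positive if and only if $\Delta e^{g\Delta}<1$**. Under this condition the conclusion of [2] is confirmed against every attack, in the sense that a constant real hashrate $K_*$ protects against an attacker of constant real size.

For example, take a delay of ten seconds, so that $\Delta=1/60$. With $\delta=20\%$ per year we have $g\approx0.0077\le\Delta/2$, and $\alpha^*\approx0.983$. If we only know that the hashrate grows by at most $20\%$ every two weeks, Proposition 3.7 still gives a critical share above $48.9\%$.

## 4 A natural extension: adjustment at every block

We now replace (1) by the exponential rule known as ASERT, which Bitcoin Cash uses (see [11]). A child of a block $B$ of height $n$ has difficulty

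$$
D_0\exp\big((n-\mathrm{ts}(B))/m\big).\tag{18}
$$

We take $q=1$, so that timestamps are nondecreasing along a chain. For this rule the threshold is explicit for a whole class of hashrate paths.

**Theorem 4.1.** *Let $g\ge0$ and $y_0\le1$, and let $\mathcal H$ be the class of paths that satisfy (3) and $\dot h\le gh/m$.*

1. *If $\alpha<1-\Delta(1+g)$, the probability bound of Theorem 3.1 holds for all $L\ge m$, with constants that also depend on $g$.*
2. *If $\alpha>1-\Delta(1+g)$ and $h(t)=h(0)e^{gt/m}$, the conclusion of Theorem 3.2 holds for some $T$.*

*Proof.* (1) Choose $1<y_1<\bar y$ with $\phi_\Delta(y_1)>1+g$ and $\alpha(1+\Delta\bar y)<1$. Put $\underline y=\min\{y_0,1/3\}/(2G)$.

We first check that Section 3.2 remains valid with $\tau=e$. The upper bound in (2) follows from (18). The lower bound was used only at the end of Lemma 3.4, once we knew that every held chain has a recent honest block. In the notation of that proof, the parent of $B_0$ was the tip of a chain held at time $s$. Its timestamp is therefore at least $s-\ell\ge t-2\ell$. All timestamps in the chain are at most $t+\sigma$, so $d(B_j)\ge d(B_0)/e$ for every $j$. The same holds if $B_0$ is the genesis block, since then $t\le\ell$.

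Work on the same event as in the proof of Theorem 3.1, whose Step 1 is unchanged. Let $\mathcal C$ be held at time $t\le L_*$. For $v\le t$, let $n(v)$ and $Q(v)$ be the height and the work of the part of $\mathcal C$ mined by time $v$. Put

$$
D(v)=D_0e^{(n(v)-v)/m},\qquad y(v)=h(v)/D(v).
$$

By (11), an interval of length $u\in[\ell,m]$ in $[0,t]$ contains $O(u)$ regular blocks.

A chain held at time $v$ shares with $\mathcal C$ an anchor mined during $[v-\ell,v]$, or the genesis block if $v<\ell$. So its height is $n(v)+O(\ell)$, and its last timestamp is $v+O(\ell)$. It therefore prescribes the difficulty $D(v)e^{O(\eta)}$. By Step 1, a block of $\mathcal C$ mined at time $v$ also has difficulty $D(v)e^{O(\eta)}$. In particular, $y$ is bounded above and below, since $\mathcal C$ is regular.

Let $u=\sqrt\eta\,m$ and $v'=v+u\le t$. On $[v,v']$, the functions $h$, $D$ and $y$ vary by a factor $1+O(\sqrt\eta)$. The chain $\mathcal C$ has honest blocks mined during $[v,v+\ell]$ and during $[v'-\ell,v']$, so

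$$
Q(v')-Q(v)\ge W(v'-\ell-\Delta)-W(v+\ell).
$$

Applying (10) and (11), we obtain

$$
\phi_\Delta(y(v))-O(\sqrt\eta)\ \le\ \frac{n(v')-n(v)}{u}\ \le\ (1+\alpha)y(v)+O(\sqrt\eta).
$$

For small $\eta$, the left inequality gives $y(v')\le y(v)$ whenever $y(v)\ge y_1$. The right inequality gives $D(v')\le D(v)$ whenever $y(v)\le1/3$. By induction along the multiples of $u$,

$$
y(t)\le(1+O(\sqrt\eta))\,y_1,\qquad D(t)\le(1+O(\sqrt\eta))\max\Big\{D_0,\ 3\sup_{[0,t]}h\Big\}.
$$

Hence $\mathcal C$ prescribes a load in $[\underline y,\bar y]$, and we conclude as in Theorem 3.1.

(2) The attacker uses the slow mode. By the law of large numbers, with time in units of $m$, the load converges to the solution of

$$
\dot y=y\big(1+g-\phi_\Delta(y)\big).
$$

Along this solution, $1/(1+\Delta y)$ tends to $\max\{1-\Delta(1+g),0\}$. So $\alpha(1+\Delta y)>1$ at some finite time. The attacker then mines privately, with honest timestamps, for a time $\varepsilon m$ with $\varepsilon$ small. Its chain gains work at rate $\alpha h$, while the public chain gains it at the smaller rate $h/(1+\Delta y)$. We conclude as in Theorem 3.2. ∎

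## 5 Comment on the modeling and comparison with fixed difficulty

It is tempting to use the formula of [5, 12] with the total block rate set equal to its target. The critical share $\beta$ would then solve $\beta=(1-\beta)/(1+(1-\beta)\Delta)$. This overstates security even when the hashrate is constant.

| Delay $\Delta$ | $1/60$ | $1/10$ | $1/2$ | $1$ |
|---|---|---|---|---|
| Critical share, fixed difficulty | 49.8% | 48.8% | 43.8% | 38.2% |
| Critical share, adjusted difficulty | 49.6% | 47.4% | 33.3% | 0 |

For small delays, adjustment doubles the loss relative to one half, from about $\Delta/8$ to about $\Delta/4$. When the delay reaches the block interval, the attacker can keep the chain below its target speed forever. The difficulty then falls without bound, and an attacker of any size eventually wins.

Our results have some limits. The thresholds are sharp as $m\to\infty$, and we have not optimized $c$ and $C$, so we give no numerical failure probability at $m=2016$. The horizon is exponentially long but finite, which is unavoidable in view of the attack in [1]. Honest clocks are synchronized. As in [8], an epoch is timed from the last block of the previous epoch, whereas the deployed code starts one block later. Finally, we decide which attacks are possible, and not which are profitable.

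## 6 Conclusion

We have determined the security region of Nakamoto's protocol [14] with a moving hashrate and an adjusting difficulty, up to its boundary. The best attack has two phases: the attacker steers the difficulty, and then races the honest miners in private. For long epochs, forged timestamps, difficulty raising and attempts to split the honest miners do not lower the threshold further.

Any model of mining whose hashrate satisfies (3) can therefore be turned into a statement about security by solving a deterministic control problem. For the mean field game equilibrium of [2], security is constant in the long run, but its level depends on the network delay and on technological progress. It vanishes exactly when $\Delta e^{g\Delta}\ge1$.
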